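\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\def\l{\lambda}
\def\p{\partial}
\def\g{\mathfrak{g}}
\def\H{\mathcal{H}}
\def\D{\mathcal{D}}
\def\Tr{\mathrm{Tr}\,}
\def\grad{\mathrm{grad}\,}

\newtheorem{teo}{Theorem}[section]
\newtheorem{tve}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{The $n$-fold generalized Landau--Lifshitz hierarchy
and its bi-Hamiltonian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Skrypnyk's ``doubled'' generalized Landau--Lifshitz hierarchy,
associated with $so(n)$, from two to $n$ commuting copies, and prove that
all its flows are local and bi-Hamiltonian. A recursion operator and a
symplectic operator are found explicitly for every $n$ and every
anisotropy. For generic anisotropy the kernel of the symplectic operator
is spanned by the $n-1$ first negative flows, one of which is the doubled
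equation. For $n\geq5$ we determine all invariant skew-adjoint operators
of the generalized Landau--Lifshitz equation and deduce that it has no
local Hamiltonian or symplectic structure.
\end{abstract}

\noindent Short title: The $n$-fold Landau--Lifshitz hierarchy.

\noindent PACS: 02.20.Sv; 02.20.Tw; 02.30.Ik; 02.30.Jr

\section{Introduction}
A splitting of a Lie algebra of matrix functions of a spectral parameter
into two subalgebras produces commuting Lax flows, and with them a
hierarchy of zero-curvature equations \cite{FNR}. In this way Golubchik
and Sokolov \cite{GS} found the generalized Landau--Lifshitz equation
\begin{equation}\label{gs}
s_t=\Bigl(s_{xx}+\tfrac32(s_x,s_x)s\Bigr)_x+\tfrac32(s,Js)s_x,
\qquad (s,s)=1.
\end{equation}
Here $s$ has $N=n-1\geq2$ components and
$J=\mathrm{diag}(J_1,\dots,J_N)$. Skrypnyk \cite{Skr} used a
quasigraded algebra built on a pencil of two degenerate matrices to join
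two copies of its hierarchy. After a rescaling, the first equation of
this ``doubled'' hierarchy is
\begin{equation}\label{dbl}
\p_{x_+}s_-=\sqrt{1-(s_-,s_-)}\,\widehat J^{1/2}s_+,\qquad
\p_{x_-}s_+=\sqrt{1-(s_+,s_+)}\,\widehat J^{-1/2}s_-,
\end{equation}
where the vectors $s_\pm$ have $n-2$ components.

Negative flows were later treated in the general $r$-matrix setting
\cite{DuS,Skr18}. Vector equations on the sphere were classified in
\cite{MS02,MS14}, and the prolongation algebra of (\ref{gs}) was computed
in \cite{ILMT}. Less is known about Hamiltonian structures. The
Lie--Poisson bracket of \cite{Skr} is a bracket between coefficients of a
Lax matrix, for which $x$ is one of the times. It is not a bracket on the
fields $s(x)$. Brackets on the fields and recursion operators are known
for the classical case $N=3$ \cite{Sid,BFP,DeS}, and for $J=0$, where
(\ref{gs}) is related to the vector mKdV equation \cite{SW,Anco}. We know
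of none for the anisotropic equation with arbitrary $N$. For related
hyperbolic equations on the sphere, a Hamiltonian formalism is asked for
in \cite{MS14}.

In this paper we strengthen the result of \cite{Skr} in four ways.
\begin{enumerate}
\item Each simple root of the pencil carries a copy of the hierarchy of
(\ref{gs}). All these flows commute and are local (Theorems \ref{comm}
and \ref{loc}). For distinct $J_k$ there are $n$ copies, and the doubled
hierarchy consists of two of them.
\item For all $N$ and $J$ the whole hierarchy is bi-Hamiltonian. We give
a recursion operator $R$ of order two and a symplectic operator $\Omega$
of order three, and prove that the operators $R^k\Omega^{-1}$, $k\geq0$,
are compatible Poisson structures (Theorems \ref{pois} and \ref{ham}).
\item For distinct $J_k$ the solutions of $\Omega\xi=0$ are exactly the
linear combinations of the $N$ first negative flows (Theorem \ref{ker}).
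Equation (\ref{dbl}) is one of these flows.
\item For $N\geq4$ every Hamiltonian operator of (\ref{gs}) has the form
$\varphi(R)\Omega^{-1}$, and none is a differential operator (Theorem
\ref{uniq}). So the nonlocality of our structures cannot be avoided, in
contrast with the case $N=3$.
\end{enumerate}

Several ideas are borrowed. The commutativity proof is the usual
splitting argument \cite{FNR,DuS}, and poles at the degeneration points
of a pencil or an $r$-matrix are used in \cite{Skr,Skr18}. The first
flows of the $n$ copies turn out to form the system for compatible flat
metrics with constant eigenvalues \cite{Fer,Mok}, whose Lax pair is due
to Ferapontov \cite{Fer}. The operator $R$ comes from multiplication by
the spectral parameter, as in \cite{DeS}. For the relation of negative
flows to recursion operators, see \cite{Adl}. The form $G_\mu$ below was
suggested by the universal symplectic form of Krichever and Phong
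\cite{KP}. The main new step is the identity (\ref{key}), which writes
the inverse of the pencil $(R-\mu)\Omega^{-1}$ as a difference of two
closed forms.

Section 2 describes the Lie algebras. In Section 3 we construct the
hierarchy and its conservation laws. Section 4 contains the Hamiltonian
theory and ends with examples for small $n$.

\section{Quasigraded Lie algebras with several poles}
\subsection{The algebra and its decomposition}
We work over $\mathbb C$. Let $e_0,\dots,e_N$ be the standard basis of
$\mathbb C^n$, let $(\ ,\ )$ be the standard bilinear form, and put
$a\wedge b=ab^\top-ba^\top$. We identify $\mathbb C^N$ with the span of
$e_1,\dots,e_N$. Set
$$
A(\l)=\mathrm{diag}(\alpha_0,\dots,\alpha_N),\qquad
\alpha_0=1,\qquad \alpha_k=J_k-\l\quad(k\geq1),
$$
and define on $so(n)$
\begin{equation}\label{br}
[Y,Z]_\l=YAZ-ZAY,\qquad \langle Y,Z\rangle_\l=-\tfrac12\Tr(YAZA).
\end{equation}
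The map $Y\mapsto YA$ takes this bracket to the commutator, so the form
is invariant. The pencil of the doubled hierarchy in \cite{Skr} takes
this shape after a rescaling of the basis, with $J_1=0$ a simple
eigenvalue of $J$.

The roots of the pencil are $\l_0=\infty$ and $\l_k=J_k$, with local
parameters $\zeta_0=1/\l$ and $\zeta_k=\l-J_k$. Fix a set $I$ consisting
of $0$ and any number of indices $i$ for which $J_i$ is a simple
eigenvalue. If the $J_k$ are distinct, we may take $I=\{0,\dots,N\}$.

Let $\g^{out}$ consist of the rational $so(n)$-valued functions with
poles only at $\l_i$, $i\in I$. Put
$$
\g_0=\zeta_0\,so(n)[[\zeta_0]],\qquad \g_i=so(n)[[\zeta_i]]\quad(i\neq0).
$$

\begin{tve}\label{split}
The spaces $\g^{out}$ and $\g_i$ are closed under the bracket
(\ref{br}), and
$$
\bigoplus_{i\in I}so(n)((\zeta_i))=\g^{out}\oplus\bigoplus_{i\in I}\g_i
$$
as vector spaces, where $\g^{out}$ is embedded by Laurent expansion.
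\end{tve}
\begin{proof}
The first claim holds because $A$ has degree one in $\l$. The second is
the decomposition into partial fractions.
\end{proof}

Let $\pi_i$ be the projection of $so(n)((\zeta_i))$ onto
$\alpha_i^{-1}so(n)[\zeta_i^{-1}]$ along $\g_i$. It takes the polynomial
part for $i=0$ and the polar part for $i\neq0$. Its image, expanded at
another root $\l_j$, lies in $\g_j$.

\subsection{Equivalence of the roots}
\begin{tve}\label{mob}
Let $i\in I$, $i\neq0$, and $\l'=1/\zeta_i$. Define diagonal matrices
$D$ and $A'(\l')$ by
$$
D_{00}=D_{ii}=1,\quad D_{kk}^2=J_k-J_i,\qquad
A'_{ii}=1,\quad A'_{00}=-\l',\quad A'_{kk}=\frac1{J_k-J_i}-\l',
$$
where $k\neq0,i$. Then $A=\alpha_iDA'D$, and $Z\mapsto\alpha_iDZD$ takes
the bracket of $A$ to the bracket of $A'$.
\end{tve}
\begin{proof}
The first identity is checked entry by entry, using $\alpha_i=-\zeta_i$.
The second follows on substituting it into (\ref{br}).
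\end{proof}

The pencil $A'$ has the same form as $A$, with $e_i$ in the role of $e_0$
and the anisotropy $J^{(i)}$ whose eigenvalues are $0$ and
$(J_k-J_i)^{-1}$. The projection $\pi_i$ becomes the polynomial part in
$\l'$. So statements about a single root need only be proved for $\l_0$.

\section{The $n$-fold hierarchy}
\subsection{Commuting flows and zero-curvature conditions}
For $i\in I$ consider the series
$Y_i=\sum_{m\geq0}\zeta_i^mY_i^{(m)}\in so(n)[[\zeta_i]]$ subject to
\begin{equation}\label{con}
Y_i^{(0)}=b_i\wedge e_i,\qquad \mathrm{rank}\,Y_i\leq2,\qquad
\langle Y_i,Y_i\rangle_\l=-\alpha_i^2/\zeta_i .
\end{equation}
Here $b_i=\sum_{k\neq i}\beta_{ki}e_k$, and the rank condition means the
Pl\"ucker relations. We write $s=b_0$. The leading term of the last
condition is
\begin{equation}\label{quad}
(s,s)=1,\qquad
\beta_{0i}^2+\sum_{k\neq0,i}(J_k-J_i)\beta_{ki}^2=1\quad(i\neq0).
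\end{equation}
Let $\mathcal A_i$ be the algebra of polynomials in the coefficients of
$Y_i$ modulo (\ref{con}), and let
$\mathcal A=\bigotimes_{i\in I}\mathcal A_i$. For $i,j\in I$ and
$m\geq0$ put
\begin{equation}\label{flow}
\p_{i,m}Y_j=[V_{i,m},Y_j]_\l,\qquad
V_{i,m}=\pi_i\bigl(\alpha_i^{-1}\zeta_i^{-m}Y_i\bigr).
\end{equation}

\begin{teo}\label{comm}
Equations (\ref{flow}) define commuting derivations of $\mathcal A$. For
any two labels $a=(i,m)$ and $c=(j,l)$,
\begin{equation}\label{zc}
\p_aV_c-\p_cV_a-[V_a,V_c]_\l=0.
\end{equation}
\end{teo}
\begin{proof}
Fix $k\in I$ and expand at $\l_k$. Then $V_a=E_a+Z_a$ with
$Z_a\in\g_k$, where $E_a=\alpha_k^{-1}\zeta_k^{-m}Y_k$ if $i=k$ and
$E_a=0$ otherwise. Hence
$$
\p_aY_k=[Z_a,Y_k]_\l=(Z_aA)Y_k+Y_k(Z_aA)^\top .
$$
The matrix $Z_aA$ is a power series in $\zeta_k$ whose constant term
annihilates $e_k$. So the right side is a power series, and its constant
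term gives
\begin{equation}\label{lead}
\p_ab_k\wedge e_k=\bigl((Z_aA)(\l_k)\,b_k\bigr)\wedge e_k .
\end{equation}
An infinitesimal congruence preserves the Pl\"ucker relations, and
$\langle Y_k,Y_k\rangle_\l$ is preserved by invariance. Thus $\p_a$ is
well defined.

Let $F\in\g^{out}$ be the left side of (\ref{zc}). We have
$\p_aE_c=[V_a,E_c]_\l$ and $[E_a,E_c]_\l=0$. Therefore, modulo $\g_k$,
$$
F\equiv[V_a,E_c]_\l+[E_a,V_c]_\l-[V_a,V_c]_\l=-[Z_a,Z_c]_\l\equiv0.
$$
This holds for every $k$, so $F=0$ by Proposition \ref{split}. Finally,
$[\p_a,\p_c]Y_k=[F,Y_k]_\l=0$.
\end{proof}

Write $\p_j=\p_{j,0}$. Since $V_{j,0}=\alpha_j^{-1}b_j\wedge e_j$,
formula (\ref{lead}) gives, for distinct $i,j\in I$,
\begin{equation}\label{lame}
\p_j\beta_{ki}=\beta_{kj}\beta_{ji}\quad(k\neq i,j),\qquad
\p_j\beta_{ji}=-\sum_{k\neq i,j}\frac{\alpha_k}{\alpha_j}(\l_i)\,
\beta_{kj}\beta_{ki}.
\end{equation}

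{\bf Remark 1.} Let $I=\{0,i\}$, and let $k$ run over the indices other
than $0,i$. Put $s_+=(s_k)$, $s_-=(\sqrt{J_k-J_i}\,\beta_{ki})$ and
$\widehat J=\mathrm{diag}(J_k-J_i)$. Eliminating $s_i$ and $\beta_{0i}$
by (\ref{quad}) turns (\ref{lame}) into (\ref{dbl}), with
$\p_{x_+}=\p_0$ and $\p_{x_-}=\p_i$. For $I=\{0,\dots,N\}$, a M\"obius
transformation and a rescaling of the $\beta_{ki}$ replace all $\alpha_k$
by $c_k-\l$. Then (\ref{lame}) is the reduction of the Lam\'e equations
studied in \cite[Section 3]{Fer}, and (\ref{quad}) normalizes the
integrals found there.

\subsection{Locality}
From now on $\p=\p_0=\p/\p x$ and $U=V_{0,0}=s\wedge e_0$. Let
$\Pi=1-ss^\top$ act on $\mathbb C^N$. Write an element of $so(n)$ as
$Y=v\wedge e_0+W$, with $v\in\mathbb C^N$ and $W\in so(N)$. Matrix
multiplication gives
\begin{gather}\label{D}
\D_\l Y:=\p Y-[U,Y]_\l=\bigl(v_x+W(J-\l)s\bigr)\wedge e_0+(W_x-v\wedge s),\\
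\label{norm}
\langle Y,Y\rangle_\l=(v,(J-\l)v)-\tfrac12\Tr\bigl(W(J-\l)\bigr)^2 .
\end{gather}
The components $v_i,W_i$ of every $Y_i$ therefore satisfy
\begin{equation}\label{stat}
\p v_i+W_iJs=\l W_is,\qquad \p W_i=v_i\wedge s.
\end{equation}
By (\ref{lead}) with $k=0$, the flows act on $s$ by
$\p_{i,m}s=K_{i,m}$, where
\begin{equation}\label{K}
K_{0,m}=W_0^{(m+1)}s,\qquad K_{i,m}=W_i^{(m)}s\quad(i\neq0).
\end{equation}

\begin{teo}\label{loc}
(i) The algebra $\mathcal A_i$ is generated by the components of
$\p_i^kb_i$, $k\geq0$. The only relations are (\ref{quad}) and its
derivatives. Thus every $\p_{i,m}$ is a local polynomial symmetry of the
system (\ref{quad}), (\ref{lame}).

(ii) The flows $\p_{0,m}s=K_{0,m}$ form the hierarchy of (\ref{gs}). For
$i\neq0$, the flows $\p_{i,m}$ act on the unit vector $Db_i$ as the same
hierarchy with anisotropy $J^{(i)}$.
\end{teo}
\begin{proof}
The substitution $Y'=DY_iD$ and Proposition \ref{mob} reduce both parts
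to $i=0$. We omit this index. Let $\mathcal S$ be the algebra of
differential polynomials in $s$ modulo $(s,s)=1$ and its derivatives. We
must show that the natural map $\mathcal S\to\mathcal A_0$ is bijective.

We have $v^{(0)}=s$ and $W^{(0)}=0$. Suppose that $v^{(k)},W^{(k)}$ lie
in the image for $k\leq m$. By (\ref{stat}), so does
$W^{(m+1)}s=\p v^{(m)}+W^{(m)}Js$. Contracting the Pl\"ucker relations
$v_aW_{bc}+v_bW_{ca}+v_cW_{ab}=0$ with $s_a$ gives
$(v,s)W=(Ws)\wedge v$. The coefficient of $\l^{-m-1}$ in this identity
determines $W^{(m+1)}$. Next, $\Pi v^{(m+1)}=(\p W^{(m+1)})s$. Finally,
by (\ref{norm}), the coefficient of $\l^{-m}$ in
$\langle Y,Y\rangle_\l=-\l$ determines $(s,v^{(m+1)})$. So the map is
onto.

To obtain a left inverse, put $\l=\kappa^2$ and consider the Riccati
equation
\begin{equation}\label{ric}
r_x=s+pr,\qquad p=(s,(J-\kappa^2)r),\qquad
r=\kappa^{-1}s+\sum_{k\geq2}\kappa^{-k}r_k .
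\end{equation}
Its coefficient at $\kappa^{-k}$ expresses $r_{k+1}+(s,r_{k+1})s$ through
$r_1=s,r_2,\dots,r_k$. So it has a unique solution over $\mathcal S$. The
vectors $\Psi^\pm=e_0+r(\pm\kappa)$ satisfy
$$
\p\Psi^\pm=(UA+p^\pm)\Psi^\pm,\qquad p^\pm=p(\pm\kappa)=\mp\kappa+\cdots.
$$
Since $UA$ is skew with respect to the form $A$, we get
$\p(\Psi^\pm,A\Psi^\pm)=2p^\pm(\Psi^\pm,A\Psi^\pm)$. Comparison of the
highest powers of $\kappa$ shows that $(\Psi^\pm,A\Psi^\pm)=0$. The
series $g=(\Psi^+,A\Psi^-)=2+O(\kappa^{-2})$ satisfies
$g_x=(p^++p^-)g$. Hence
\begin{equation}\label{Ypsi}
Y=\kappa\,g^{-1}\,\Psi^+\wedge\Psi^-
\end{equation}
solves $\D_\l Y=0$. It is even in $\kappa$, begins with $s\wedge e_0$,
has rank two, and satisfies $\langle Y,Y\rangle_\l=-\kappa^2$. It
therefore defines a homomorphism $\mathcal A_0\to\mathcal S$ that
commutes with $\p$ and fixes $s$. This is the required left inverse, and
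(i) is proved.

The first step of the recursion gives
$$
W^{(1)}=s_x\wedge s,\qquad v^{(1)}=\Pi s_{xx}+\rho s,\qquad
\rho=\tfrac12(s_x,s_x)+\tfrac12(s,Js).
$$
So $K_{0,0}=s_x$, and $K_{0,1}=\p v^{(1)}+W^{(1)}Js$ is the right side
of (\ref{gs}). This gives (ii).
\end{proof}

\subsection{Conservation laws}
Put $\kappa_i=\zeta_i^{-1/2}$. Transporting (\ref{Ypsi}) by Proposition
\ref{mob}, we obtain series $\Psi_i^\pm$ over $\mathcal A_i$. Their
$i$-th components equal $1$, they are interchanged by
$\kappa_i\mapsto-\kappa_i$, and
$$
Y_i=\alpha_i\kappa_i\,g_i^{-1}\,\Psi_i^+\wedge\Psi_i^-,\qquad
g_i=(\Psi_i^+,A\Psi_i^-).
$$
They are eigenvectors of $Y_iA$ with the simple eigenvalues
$\pm\alpha_i\kappa_i$. Since $\p_a(Y_iA)=[V_aA,Y_iA]$, it follows that
\begin{equation}\label{eig}
\p_a\Psi_i^\pm=(V_aA+p_{i,a}^\pm)\Psi_i^\pm,\qquad
p_{i,a}^\pm=-(e_i,V_aA\Psi_i^\pm).
\end{equation}
Let $p_i^\pm$ correspond to $\p_a=\p$. The series
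$h_i=-\frac12\alpha_i\kappa_i(p_i^+-p_i^-)$ are even in $\kappa_i$. We
write them as
$$
h_0=\l-\rho+\sum_{m\geq0}h_{0,m}\l^{-m-1},\qquad
h_i=\sum_{m\geq0}h_{i,m}\zeta_i^m\quad(i\neq0),
$$
and put $H_{i,m}=\int h_{i,m}\,dx$. For $i\neq0$ we have
$p_i^\pm=-s_i(e_0,\Psi_i^\pm)$, so
\begin{equation}\label{hneg}
h_{i,0}=0,\qquad h_{i,1}=-\beta_{i0}\beta_{0i}.
\end{equation}

The densities $h_{0,m}$ are differential polynomials in $s$. The other
densities also depend on $Y_i$, which is tied to $s$ by the ordinary
differential equations (\ref{stat}). We write $\grad\int h\,dx=\gamma$ if
$(\gamma,s)=0$ and $\delta h-(\gamma,\delta s)$ is a total
$x$-derivative for every variation $\delta$ that respects (\ref{con})
and (\ref{stat}). For $i=0$ this is the usual variational derivative.

\begin{tve}\label{cons}
Every $H_{i,m}$ is conserved by every flow (\ref{flow}), and
$$\grad\int h_i\,dx=\Pi(\l-J)v_i .$$
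\end{tve}
\begin{proof}
Equations (\ref{eig}) and (\ref{zc}) give
$\p_ap^\pm_{i,c}=\p_cp^\pm_{i,a}$, which proves the first claim. Varying
(\ref{eig}) for $\p_a=\p$, we find
$$
\p\,\frac{(\delta\Psi_i^+,A\Psi_i^-)}{g_i}
=\delta p_i^++\frac{(\delta U\,A\Psi_i^+,A\Psi_i^-)}{g_i}
=\delta p_i^+-\frac{\langle Y_i,\delta U\rangle_\l}{\alpha_i\kappa_i}.
$$
By (\ref{norm}), $\langle Y_i,\delta U\rangle_\l=((J-\l)v_i,\delta s)$.
It remains to take the part that is odd in $\kappa_i$.
\end{proof}

\section{Hamiltonian structures of the hierarchy}
\subsection{Recursion and symplectic operators}
Let $\mathcal K$ be the field of fractions of $\mathcal S$. In
stereographic coordinates it is the field of rational differential
functions of $N-1$ unknowns. The sign $\int$ denotes the class modulo
$\p\mathcal K$. Evolutionary vector fields are the elements of
$T=\{\xi\in\mathcal K^N:(\xi,s)=0\}$. We write $\delta_\xi$ for the
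corresponding derivation and $[\xi,\eta]=\delta_\xi\eta-\delta_\eta\xi$.
Covectors are identified with elements of $T$ by the metric. The
covariant derivative is $\nabla\xi=\Pi\xi_x$ on $T$, and
$\nabla w=\Pi w_x\Pi$ on skew matrices $w$ with $ws=0$.

For $\xi\in T$ put
\begin{equation}\label{wf}
w=\nabla^{-1}(s_x\wedge\xi),\qquad
f=\p^{-1}\bigl((s_x,\nabla\xi)+(Js,\xi)\bigr),
\end{equation}
and define
\begin{align}
\H\xi&=\nabla\xi-ws_x,\nonumber\\
R\xi&=\nabla\H\xi+fs_x+(s,Js)\xi+wJs,\label{R}\\
\Omega\xi&=\H R\xi-\Pi J(\H\xi+fs).\label{Om}
\end{align}
These are rational pseudodifferential operators, that is, ratios of
differential operators. Their leading terms are $\nabla$, $\nabla^2$ and
$\nabla^3$, so they are invertible.

When an operator is applied to a particular vector, $\p^{-1}$ and
$\nabla^{-1}$ stand for primitives. As usual, an equality such as
$\Omega\xi=\gamma$ then means that it holds for a suitable choice of
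primitives. The equality $\eta=\varphi(R)\Omega^{-1}\gamma$ means that
$\eta=\varphi(R)\xi$ and $\Omega\xi=\gamma$ for some $\xi$. The next
lemma holds both for particular vectors and for operators in $\xi$.

\begin{lem}\label{pair}
A vector $v$ and a skew matrix $W$ satisfy
\begin{equation}\label{vW}
Ws=\xi,\qquad W_x=v\wedge s,\qquad (s,v_x+WJs)=0
\end{equation}
if and only if $W=\xi\wedge s+w$ and $v=\H\xi+fs$, with $w,f$ as in
(\ref{wf}). In this case $R\xi=v_x+WJs$.
\end{lem}
\begin{proof}
The first equation says that $W=\xi\wedge s+w$ with $ws=0$. Then
$$
W_x=(\nabla\xi-ws_x)\wedge s+\nabla w-s_x\wedge\xi .
$$
So the second equation says that $\nabla w=s_x\wedge\xi$ and
$\Pi v=\H\xi$. With $f=(v,s)$, the third becomes
$f_x=(s_x,\nabla\xi)+(Js,\xi)$. The tangent part of $v_x+WJs$ is
(\ref{R}).
\end{proof}

\subsection{The Poisson pencil}
We use nonlocal Poisson structures in the sense of De Sole and Kac, and
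two of their results \cite[Sections 5 and 6]{DSK}. The first is Dorfman's
condition for a Dirac structure \cite{Dor}. For three pairs
$(\xi_a,\gamma_a)\in T\times T$, put $\delta_a=\delta_{\xi_a}$ and
\begin{equation}\label{T}
\mathcal T=\sum_{cyc}\int\delta_1(\gamma_2,\xi_3)+(\gamma_3,[\xi_1,\xi_2])
=\sum_{cyc}\int(\delta_1\gamma_2,\xi_3)+(\gamma_3,\delta_1\xi_2).
\end{equation}
\begin{itemize}
\item[(a)] Let $P=BC^{-1}$ be skew-adjoint, where $B$ and $C$ are
differential operators and $C$ is invertible as a pseudodifferential
operator. Then $P$ is Poisson if and only if $\mathcal T=0$ for all pairs
$(\xi_a,\gamma_a)=(BF_a,CF_a)$, $F_a\in T$.
\item[(b)] If $P_0,P_1$ are compatible Poisson structures and $P_0$ is
invertible, then the operators $(P_1P_0^{-1})^kP_0$, $k\geq0$, are
compatible Poisson structures.
\end{itemize}

Fix $\mu\in\mathbb C$. Call a pair $(\xi,\gamma)$ \emph{admissible} if
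$\gamma=\gamma'-\gamma''$ with $\gamma',\gamma''\in T$, and there are
matrices $X\in so(N)$ and $Z\in so(n)$ over $\mathcal K$ such that
\begin{gather}\label{adm1}
Xs=\xi,\qquad X_x=\gamma'\wedge s,\\ \label{adm2}
\D_\mu Z=\delta_\xi U,\qquad
(\gamma'',\eta)=\langle Z,\delta_\eta U\rangle_\mu
\quad\hbox{for all }\eta\in T.
\end{gather}

\begin{lem}\label{closed}
For any admissible pairs, $\int(\gamma_1,\xi_2)+(\gamma_2,\xi_1)=0$ and
$\mathcal T=0$.
\end{lem}
\begin{proof}
Both expressions are linear in the triple $(\gamma_1,\gamma_2,\gamma_3)$,
so we treat $\gamma'$ and $\gamma''$ separately.

On $so(N)$ put $\langle X,X'\rangle=-\frac12\Tr XX'$, so that
$\langle a\wedge b,X\rangle=(a,Xb)$. By (\ref{adm1}),
$(\gamma'_1,\xi_2)+(\gamma'_2,\xi_1)=\p\langle X_1,X_2\rangle$. Applying
$\delta_1$ to (\ref{adm1}) gives
\begin{align*}
(\delta_1\gamma'_2,\xi_3)&=\langle\p\delta_1X_2,X_3\rangle-(\gamma'_2,X_3X_1s),\\
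(\gamma'_3,\delta_1\xi_2)&=\langle\delta_1X_2,\p X_3\rangle+(\gamma'_3,X_2X_1s).
\end{align*}
The first terms on the right add up to a total derivative. The cyclic
sum of the others is
$$
-\sum_{cyc}\langle\p X_3,[X_1,X_2]\rangle=-\p\langle X_3,[X_1,X_2]\rangle .
$$

By (\ref{adm2}) and invariance of the form,
$(\gamma''_1,\xi_2)+(\gamma''_2,\xi_1)=\p\langle Z_1,Z_2\rangle_\mu$. The
first expression in (\ref{T}) equals
$$
\sum_{cyc}\int\langle\delta_1Z_2,\delta_3U\rangle_\mu
+\langle Z_3,\delta_1\delta_2U\rangle_\mu .
$$
Substitute $\delta_3U=\D_\mu Z_3$ and
$\delta_1\delta_2U=\D_\mu\delta_1Z_2-[\D_\mu Z_1,Z_2]_\mu$. The terms with
$\delta_1Z_2$ add up to a total derivative. The cyclic sum of the others
is
$$
-\sum_{cyc}\langle Z_3,[\D_\mu Z_1,Z_2]_\mu\rangle_\mu
=-\p\langle Z_3,[Z_1,Z_2]_\mu\rangle_\mu .
$$
Thus $\mathcal T=0$ in both cases.
\end{proof}

\begin{teo}\label{pois}
For all $N\geq2$ and all $J$, the operators $P_k=R^k\Omega^{-1}$,
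$k\geq0$, are compatible Poisson structures.
\end{teo}
\begin{proof}
Define a rational operator $G_\mu$ on $T$ by
$$
(G_\mu\xi,\eta)=\bigl\langle\D_\mu^{-1}(\xi\wedge e_0),\,\eta\wedge e_0\bigr\rangle_\mu .
$$
Let $v,W$ be the operators of Lemma \ref{pair}. By (\ref{D}),
$$
\D_\mu(v\wedge e_0+W)=\bigl((R-\mu)\xi\bigr)\wedge e_0 .
$$
Hence, by (\ref{norm}) and (\ref{Om}),
$G_\mu(R-\mu)\xi=\Pi(J-\mu)v=\H(R-\mu)\xi-\Omega\xi$. This proves the
identity
\begin{equation}\label{key}
S_\mu:=\Omega\,(R-\mu)^{-1}=\H-G_\mu .
\end{equation}

Finitely many rational operators have a common right denominator. So
there is a differential operator $B$, invertible as a pseudodifferential
operator, such that for $\xi=BF$ both $X=\xi\wedge s+w$ and
$Z=\D_\mu^{-1}(\xi\wedge e_0)$ are differential operators in $F$. By
(\ref{key}), $C=S_\mu B$ is then differential, and all pairs $(BF,CF)$
are admissible.

By Lemma \ref{closed} and (a), the operator $BC^{-1}=P_1-\mu P_0$ is
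skew-adjoint and Poisson for every $\mu$. The Jacobi identity is
quadratic in $\mu$, so $P_0$ and $P_1$ are compatible Poisson structures.
Now apply (b).
\end{proof}

{\bf Remark 2.} Let $\chi(\tau)=\prod_k(\tau-J_k)$. The Poisson operator
$\chi(R)\Omega^{-1}$, of order $2N-3$, can be written without inverting
$\Omega$. In this remark let $v_k,W_k$ be the pair of Lemma \ref{pair}
for $R^k\xi$, and let $\tau$ be the shift $k\mapsto k+1$. Put
$\tilde v=(\tau-J)v$ and $\tilde W=(\tau-J)W(\tau-J)$. Then
$\gamma_k:=\Pi\tilde v_k=\Omega R^k\xi$, and
$$
\p\tilde v_k=\tilde W_ks,\qquad
\p\tilde W_k=\tilde v_{k+1}\wedge s-\tilde v_k\wedge Js .
$$
Splitting these equations as in Lemma \ref{pair} recovers everything from
$\gamma_0$:
\begin{gather*}
\tilde v_k=\gamma_k+s\,\p^{-1}(s_x,\gamma_k),\qquad
\gamma_{k+1}=(\p\tilde W_k+\tilde v_k\wedge Js)s,\\
\tilde W_k=\p\tilde v_k\wedge s
+\nabla^{-1}(s_x\wedge\p\tilde v_k-\gamma_k\wedge\Pi Js).
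\end{gather*}
Since $\chi(R)\xi=\chi(\tau)W_0s$, we obtain
$$
\bigl(\chi(R)\Omega^{-1}\gamma_0\bigr)_a
=\sum_{b\neq a}s_b\prod_{c\neq a,b}(\tau-J_c)\,(\tilde W_0)_{ab}.
$$

\subsection{Hamiltonian form of the positive and negative flows}
\begin{teo}\label{ham}
For $i\in I$ and $m\geq0$ we have, with all primitives in $\mathcal A$,
\begin{gather*}
\Omega K_{i,m}=\grad H_{i,m},\\
RK_{0,m}=K_{0,m+1},\qquad (R-J_i)K_{i,m}=K_{i,m-1}\quad(i\neq0),
\end{gather*}
where $K_{i,-1}=0$. Consequently the flows are bi-Hamiltonian:
\begin{align*}
K_{0,m+1}&=P_0\,\grad H_{0,m+1}=P_1\,\grad H_{0,m},\\
K_{i,m}&=P_0\,\grad H_{i,m}=(P_1-J_iP_0)\,\grad H_{i,m+1}\qquad(i\neq0).
\end{align*}
The Hamiltonians are in involution:
$(\grad H_{i,m},K_{j,l})\in\p\mathcal A$ for all labels.
\end{teo}
\begin{proof}
By (\ref{stat}), the pair $v_i,W_i$ satisfies (\ref{vW}) for $\xi=W_is$,
and $R\xi=\l\xi$. So $\l v_i,\l W_i$ is such a pair for $R\xi$, and
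$\Omega\xi=\Pi(\l-J)v_i$. By Proposition \ref{cons} this is the gradient
of $\int h_i\,dx$. Now expand in $\zeta_i$ and use (\ref{K}). The last
claim follows from Proposition \ref{cons} with $\delta=\p_{j,l}$.
\end{proof}

In particular, by (\ref{hneg}), the doubled equation (\ref{dbl}) is
Hamiltonian with respect to $P_1-J_iP_0$, with the Hamiltonian
$$
H_{i,1}=-\int\sqrt{1-(s_+,s_+)}\,\sqrt{1-(s_-,s_-)}\;dx_+ .
$$
It also satisfies $\Omega K_{i,0}=0$. The next theorem shows that the
whole kernel of $\Omega$ arises in this way once all the roots are used.

\begin{teo}\label{ker}
Let the $J_k$ be distinct, and let $s(x)$ be a smooth curve on the
sphere, defined on an interval. A tangent field $\xi(x)$ satisfies
$\Omega\xi=0$ if and only if
\begin{equation}\label{sum}
\xi=\sum_{i=1}^N\ \sum_{k\neq0,i}\beta_{ki}\,(e_k\wedge e_i)s,
\end{equation}
where for each $i$ the functions $\beta_{ki}$ solve the linear system
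\begin{equation}\label{lin}
\p\beta_{ki}=s_k\beta_{0i}\quad(k\neq0,i),\qquad
\p\beta_{0i}=-\sum_{k\neq0,i}(J_k-J_i)s_k\beta_{ki}.
\end{equation}
\end{teo}
\begin{proof}
By Lemma \ref{pair} and its proof, $\Omega\xi=0$ means that $\xi=Ws$,
where the vector $v$ and the skew matrices $W,W'$ solve
$$
W_x=v\wedge s,\qquad v_x+WJs=W's,\qquad W'_x=Jv\wedge s.
$$
Put $M=W'-WJ$. Then $M+M^\top=JW-WJ$. Since the $J_k$ are distinct,
$(W,W')\mapsto M$ is a bijection onto the matrices with zero diagonal.
The system is therefore equivalent to
$$
v_x=Ms,\qquad \p M_{ik}=(J_i-J_k)(v,e_i)s_k .
$$
This splits into $N$ systems, one for each row of $M$. The substitution
$(v,e_i)=-\beta_{0i}$, $M_{ik}=(J_k-J_i)\beta_{ki}$ turns them into
(\ref{lin}). It also gives $W_{ik}=\beta_{ik}-\beta_{ki}$, which is
(\ref{sum}).
\end{proof}

System (\ref{lin}) is (\ref{lame}) with $j=0$, and the $i$-th term of
(\ref{sum}) is $K_{i,0}$. The quadratic form in (\ref{quad}) is a
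nondegenerate first integral of (\ref{lin}), so the normalized solutions
span all solutions.

\subsection{Uniqueness and absence of local structures}
Let $L_\xi$ denote the Lie derivative along $\xi$. A Poisson operator $P$
with $K=P\,\grad H$ satisfies $L_KP=0$, and a symplectic operator $S$
with $SK=\grad H$ satisfies $L_KS=0$. We now solve these two equations
for the right side $K=K_{0,1}$ of (\ref{gs}). The coefficients of the
operators may be arbitrary smooth functions of $s$ and finitely many of
its derivatives.

\begin{teo}\label{uniq}
Let $N\geq4$, and let $J$ be arbitrary.

(i) The skew-adjoint pseudodifferential solutions of $L_KP=0$ are the
operators $\varphi(R)\Omega^{-1}$, and those of $L_KS=0$ are the
operators $\Omega\,\varphi(R)$. Here
$\varphi(R)=\sum_{j\leq k}c_jR^j$ with $k\in\mathbb Z$ and constant
$c_j$.

(ii) No nonzero solution is a differential operator. Hence (\ref{gs}) has
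no local Hamiltonian structure and no local symplectic structure.
\end{teo}
\begin{proof}
\emph{Invariance of $R$ and $\Omega$.} The pair
$(\xi_1,\gamma_1)=(K-\mu s_x,\ \grad H_{0,0})$ is admissible, with
$X=W_0^{(2)}-\mu W_0^{(1)}$ and $Z=Y_0^{(1)}$. Indeed, by (\ref{stat}),
$$
\gamma'-\gamma''=\Pi(v_0^{(2)}-\mu v_0^{(1)})-\Pi(J-\mu)v_0^{(1)}
=\grad H_{0,0}.
$$
Take the other two pairs of the form $(BF,CF)$, as in the proof of
Theorem \ref{pois}. Three of the six terms in the first expression
(\ref{T}) add up to
$(-\delta_2\delta_3+\delta_3\delta_2+[\delta_2,\delta_3])H_{0,0}=0$. So
Lemma \ref{closed} gives
$$
\int\delta_1(\gamma_2,\xi_3)+(\gamma_3,[\xi_1,\xi_2])-(\gamma_2,[\xi_1,\xi_3])=0 .
$$
This says that $B^*(L_{\xi_1}S_\mu)B=0$. The Lie derivative along $s_x$
vanishes identically, so $L_KS_\mu=0$ for every $\mu$. By (\ref{key}),
$P_0$ and $P_1$ are invariant, and hence so are $R$ and $\Omega$. Since
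$P_0$ and $P_1$ are skew-adjoint, $R\Omega^{-1}=\Omega^{-1}R^*$. Thus all
the operators listed in (i) are skew-adjoint solutions.

\emph{Leading coefficients.} In covariant form,
$K=\nabla^2s_x+\frac12\bigl((s_x,s_x)+3(s,Js)\bigr)s_x$. We have
$\Pi\delta_\xi s_x=\nabla\xi$, and the commutator of $\Pi\delta_\xi$ with
$\nabla$ is the curvature operator $\xi\wedge s_x$. Hence, on vector
fields,
$$
L_K=\Pi\delta_K-\nabla^3-E,
$$
where $E$ is a differential operator of order at most one.

Let $Q=\sum_{j\leq d}Q_j\nabla^j$ commute with $L_K$. The coefficient of
$\nabla^{d+2}$ in the commutator gives $\nabla Q_d=0$. If the highest
derivative of $s$ in $Q_d$ had order $l\geq1$, then $\nabla Q_d$ would
depend on the derivative of order $l+1$. So $Q_d$ depends on $s$ only,
and it is a parallel tensor field on the sphere. It commutes with the
curvature operators, which span $so(N-1)$. Since $N-1\geq3$, it is a
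constant scalar.

Apply this to $Q=P\Omega$. The leading coefficient of $P$ is a constant
scalar $c$. By skew-adjointness the order of $P$ is odd, say $2k-3$. Then
$P-cR^k\Omega^{-1}$ is a skew-adjoint solution of lower order, and
repeating the argument gives $P=\varphi(R)\Omega^{-1}$. For $S$ use
$Q=\Omega^{-1}S$. This proves (i).

\emph{Nonlocality.} Give $\p$ weight one and $J$ weight two. Then $R$ and
$\Omega$ are homogeneous. Their coefficients, and those of their
inverses, are polynomial in $J$, $s$ and the derivatives of $s$. Suppose
that $c_k\neq0$ and that $\varphi(R)\Omega^{-1}$ is differential. In its
coefficient at $\nabla^j$, the terms with $2k-3-j$ derivatives form
$c_k$ times the corresponding coefficient of $R^k\Omega^{-1}$ at $J=0$.
So $R^k\Omega^{-1}$ is differential at $J=0$. In the same way, if
$\Omega\varphi(R)$ is differential, so is $\Omega R^k$ at $J=0$.

Put $J=0$ and evaluate the coefficients on the great circle
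$s=e_1\cos x+e_2\sin x$. The frame $s_x,e_3,\dots,e_N$ is parallel, and
the operators are diagonal in it:
$$
\begin{array}{llll}
\hbox{along }s_x: & \H=\p, & R=\p^2+1, & \Omega=\p(\p^2+1),\\[2pt]
\hbox{along }e_3: & \H=\p+\p^{-1}, & R=\p^2+1, & \Omega=\p^{-1}(\p^2+1)^2 .
\end{array}
$$
Thus $R^k\Omega^{-1}$ has the entry $\p^{-1}(\p^2+1)^{k-1}$, and
$\Omega R^k$ has the entry $\p^{-1}(\p^2+1)^{k+2}$. Neither is a
polynomial in $\p$ for any integer $k$. This proves (ii).
\end{proof}

We finish with the special cases that connect these operators with known
ones.

{\bf Example 1.} Let $n=3$, $s=(\cos\theta,\sin\theta)$ and
$F(\theta)=(s,Js)$. Then $w=0$. With $a=\theta_x\p+\frac12F'(\theta)$,
formulas (\ref{R}) and (\ref{Om}) become
$$
R=\p^2+F+\theta_x\p^{-1}a,\qquad
\Omega=\p^3+\p\circ F+F\p-(J_1+J_2)\p-a^*\p^{-1}a .
$$
Remark 2 gives $\chi(R)\Omega^{-1}=\p+\theta_x\p^{-1}\theta_x$, the
operator of Mokhov and Ferapontov \cite{MF}. For $J_1\neq J_2$ the kernel
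of $\Omega$ is spanned by two flows of modified sine-Gordon type. The
doubled hierarchy contains one of them.

{\bf Example 2.} Let $n=4$. The matrix $w$ is a multiple of the parallel
operator $\xi\mapsto s\times\xi$, so $\nabla^{-1}$ in (\ref{wf}) reduces
to $\p^{-1}$. Up to the overall sign and the sign of $J$, the operator
$R$ is that of \cite{BFP}; compare \cite[formula (3.25)]{DeS}. The same
parallel operator is the local Poisson structure of the Landau--Lifshitz
equation. So the assumption $N\geq4$ in Theorem \ref{uniq} cannot be
dropped.

{\bf Example 3.} Let $J=0$, with $n$ arbitrary. Then
$R=(\nabla+s_x\p^{-1}s_x^\top)\H$ and $\Omega=\H R$. In a parallel frame
the two factors of $R$ are the symplectic and Hamiltonian operators of
the vector mKdV equation \cite{SW,Anco}.

\end{document}
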